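# A note on the convexity of the volume of anti de Sitter spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract:** Each pair $(h_0,h)$ of points in the Teichmüller space of a closed surface determines a maximal globally hyperbolic anti de Sitter spacetime of finite volume. We show that, for fixed $h_0$, this volume is a $C^2$ function of $h$, strictly convex along Weil–Petersson geodesics and convex along earthquake paths. Indeed, its first and second derivatives at $h$ are those of one eighth of the total length of the two laminations whose earthquakes take $h_0$ to $h$.

The volume of the convex core, by contrast, is in general convex in neither sense. These results settle a question of Barbot, Bonsante, Danciger, Goldman, Guéritaud, Kassel, Krasnov, Schlenker & Zeghib.

**Classification AMS:** 30F60, 53C50

## 1 - Overview.

Fix a closed, oriented surface $S$ of genus at least two. In [15], Mess parametrised the maximal globally hyperbolic anti de Sitter structures on $S\times\mathbb R$ by pairs $(h_0,h)$ of marked hyperbolic metrics. These spacetimes resemble quasi-Fuchsian hyperbolic manifolds and, like them, have compact convex cores. However, their total volume is also finite. Once $h_0$ is fixed, there are therefore two natural volume functions on Teichmüller space. Question 4.3 of the problem list [2] asks whether these functions are convex, whether they are proper, and whether they have a unique minimum at $h_0$.

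The last two parts of the question are answered by the work of Bonsante, Seppi & Tamburelli [7]. They show that the total volume is minimal exactly at the Fuchsian spacetimes, and that both volumes are coarsely comparable to the $L^1$-energy between $h_0$ and $h$. A variant of this energy had been proved strictly Weil–Petersson convex by Bonsante, Mondello & Schlenker [6]. A coarse comparison gives no control over second derivatives, however, and to our knowledge the convexity of the volumes has remained open.

In hyperbolic geometry, the first variation of the volume of the convex core was determined by Bonahon [5]. That of the dual volume was determined by Krasnov & Schlenker [13] and by Mazzoli [14], and is a multiple of the variation of the length of the bending lamination, with the lamination held fixed. In anti de Sitter geometry, the total volume plays the role of the dual volume.

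We first prove the corresponding variational formula, deducing it, as Mazzoli does, from the smooth Schläfli formula. Our main observation is that the lamination may be held fixed in the *second* variation as well. The total volume thus inherits the convexity properties of length functions. We then show that the volume of the convex core does not.

## 2 - Definitions and statement of results.

Let $\chi$ denote the Euler characteristic of $S$, $\mathcal T$ its Teichmüller space, and $\mathcal{ML}$ its space of measured laminations. For $\mu\in\mathcal{ML}$, let $\ell_\mu:\mathcal T\to\mathbb R$ denote its length function, $(E^t_\mu)_{t\in\mathbb R}$ its left earthquake flow, and $e_\mu$ the vector field generating this flow. When $\mu$ is a simple closed curve of weight $a$, the map $E^t_\mu$ twists along this curve by the distance $at$. An *earthquake path* is a curve of the form $t\mapsto E^t_\mu h$, with $t\in\mathbb R$.

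By Thurston's earthquake theorem (see [11]), for all $h_0,h\in\mathcal T$ there exist unique laminations $\mu_\pm=\mu_\pm(h_0,h)$ such that
$$h=E^{1}_{\mu_+}h_0=E^{-1}_{\mu_-}h_0.\tag{1}$$
They depend continuously on $(h_0,h)$, and each map $\mu_\pm(h_0,\cdot)$ is a homeomorphism from $\mathcal T$ onto $\mathcal{ML}$. Since $\ell_\mu$ is invariant under $E^t_\mu$, we have $\ell_{\mu_\pm}(h)=\ell_{\mu_\pm}(h_0)$.

An *anti de Sitter spacetime* is an oriented, time-oriented Lorentzian $3$-manifold of constant curvature $-1$. It is *GHMC* when it has a compact Cauchy surface and is maximal among globally hyperbolic spacetimes with that Cauchy surface. We write $M(h_0,h)$ for the GHMC spacetime with left metric $h_0$ and right metric $h$, and $C(h_0,h)$ for its convex core. We use the following facts from [15] and [3].

(1) The future and past boundaries $\partial_\pm C$ of the convex core are pleated Cauchy surfaces of area $2\pi|\chi|$, with spacelike support planes. They vary continuously with $(h_0,h)$.

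(2) For a suitable orientation convention, the bending lamination of $\partial_\pm C$ is $\mu_\pm/2$.

(3) Every essential closed curve $\gamma$ is represented in the convex core by a closed spacelike geodesic of length $(\ell_\gamma(h_0)+\ell_\gamma(h))/2$.

(4) The past of $\partial_+C$ and the future of $\partial_-C$ have volumes
$$\operatorname{Vol}(I^\mp(\partial_\pm C))=\frac{\pi^2}{2}|\chi|+\frac14\ell_{\mu_\pm}(h).\tag{2}$$

Define
$$V(h_0,h):=\operatorname{Vol}(M(h_0,h)),\qquad W(h_0,h):=\operatorname{Vol}(C(h_0,h)).$$
Adding the two identities (2) gives the relation (see also [2] and [7])
$$V+W=\pi^2|\chi|+\frac14\big(\ell_{\mu_+}(h)+\ell_{\mu_-}(h)\big).\tag{3}$$
When $h_0$ is fixed, we associate to each $h\in\mathcal T$ the function
$$L_h:=\ell_{\mu_+(h_0,h)}+\ell_{\mu_-(h_0,h)}:\mathcal T\to\mathbb R.$$

**Theorem 2.1.** *For every $h_0\in\mathcal T$, the function $V(h_0,\cdot)$ is of class $C^2$. For every $h\in\mathcal T$, the first and second derivatives of*
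$$V(h_0,\cdot)-\frac18L_h$$
*vanish at $h$. In particular, $V(h_0,\cdot)$ is strictly convex along Weil–Petersson geodesics and convex along earthquake paths.*

**Remark 2.1.** It follows that $h_0$ is the only critical point of $V(h_0,\cdot)$. This recovers the inequality $V\geq\pi^2|\chi|$ of [7], together with its equality case.

**Remark 2.2.** Length functions are also convex in shear coordinates [4], [18]. By Theorem 2.1, so is $V(h_0,\cdot)$.

**Theorem 2.2.** *There exists $h_0\in\mathcal T$ for which $W(h_0,\cdot)$ fails to be convex along some Weil–Petersson geodesic. There also exists $h_0\in\mathcal T$ for which it fails to be convex along some earthquake path.*

## 3 - Proof of results.

We begin with the known properties of length functions that we require. Whenever we work locally in $\mathcal T$, we use a smooth chart and its Euclidean norm.

**Lemma 3.1, Kerckhoff [11], [12], Wolpert [21], [22] & Wolf [20].**

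*(1) The map $\mu\mapsto\ell_\mu$ is continuous from $\mathcal{ML}$ into $C^\infty(\mathcal T)$. Up to a universal factor, $e_\mu$ is the Hamiltonian vector field of $\ell_\mu$ for the Weil–Petersson form.*

*(2) For $\mu\neq0$, the function $\ell_\mu$ has positive definite Weil–Petersson Hessian and is convex along earthquake paths.*

*(3) Let $\gamma$ and $\gamma'$ be simple closed geodesics for the metric $m$, and let $\theta_x\in\,]0,\pi[$ denote their suitably oriented angle at a crossing point $x$. Then*
$$d\ell_{\gamma'}(e_\gamma)=-d\ell_\gamma(e_{\gamma'})=\sum_{x\in\gamma\cap\gamma'}\cos\theta_x,\tag{4}$$
*and*
$$\frac{d^2}{dt^2}\Big|_{t=0}\ell_{\gamma'}(E^t_\gamma m)=\frac12\sum e^{-d(x_1,x_2)}\sin\theta_{x_1}\sin\theta_{x_2}.\tag{5}$$
*The last sum runs over $\pi_1(S)$-orbits of triples $(g_1,g_2,g')$, where $g'$ is a lift of $\gamma'$ to the universal cover, and $g_1,g_2$ are lifts of $\gamma$, possibly equal, which cross $g'$ at $x_1,x_2$.*

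Now let $\Sigma$ be a smooth, closed, spacelike surface in an anti de Sitter spacetime, with induced metric $\mathrm I$ and future unit normal $\nu$. Set
$$B:=-\nabla\nu,\qquad \mathrm{II}:=\mathrm I(B\cdot,\cdot),\qquad H:=\operatorname{Tr}(B).$$
With this sign, $B\geq0$ when $\Sigma$ is the future boundary of a convex set. Let $\mathcal A(\Sigma)$ denote the area of $\Sigma$, and $\mathcal H(\Sigma)$ the integral of $H$. For a first-order variation $k$ of the ambient metric, define
$$G_\Sigma(k):=\frac12\dot{\mathcal H}(\Sigma)-\frac14\int_\Sigma\langle k,H\,\mathrm I-\mathrm{II}\rangle=\frac14\int_\Sigma\big(2\dot H+\langle k,\mathrm{II}\rangle\big).$$
The next lemma is the Schläfli formula of Rivin & Schlenker [17]. We include the proof in order to fix the Lorentzian signs.

**Lemma 3.2.** *Let $K$ be a compact region whose past boundary $\Sigma_0$ and future boundary $\Sigma_1$ are smooth and spacelike. For every variation $k$ of its metric through anti de Sitter metrics, the variation of its volume is $G_{\Sigma_1}(k)-G_{\Sigma_0}(k)$.*

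**Proof:** Set $Y:=\operatorname{div}k-\nabla\operatorname{Tr}k$. The scalar curvature does not vary, and the Ricci tensor is $-2$ times the metric, so that $2\operatorname{Tr}k+\operatorname{div}Y=0$. The variation of the volume is therefore
$$\frac12\int_K\operatorname{Tr}k=\frac14\int_{\Sigma_1}\langle Y,\nu\rangle-\frac14\int_{\Sigma_0}\langle Y,\nu\rangle.$$
After applying diffeomorphisms which fix the boundary pointwise, we may suppose that all the metrics have the form $-dr^2+\mathrm I_r$ near $\Sigma_i$, with $\nu=\partial_r$. Then $(\operatorname{div}k)(\nu)=\langle k,\mathrm{II}\rangle$ and $\partial_r\operatorname{Tr}k=-2\dot H$, which proves the lemma. $\square$

**Lemma 3.3.** *Let $\Sigma$ be a smooth spacelike Cauchy surface in $M(h_0,h)$ with $B\geq-\tan\varepsilon$, where $0<\varepsilon<1$. Then*
$$\operatorname{Vol}(I^-(\Sigma))\geq\frac{\pi^2}{2}|\chi|+\frac12\mathcal H-\varepsilon^2(\mathcal A+|\mathcal H|)-\varepsilon\big|\mathcal A-2\pi|\chi|\big|.\tag{6}$$

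**Proof:** For $0\leq s<\pi/2-\varepsilon$, the operator $B_s:=\cos(s)\operatorname{Id}+\sin(s)B$ is positive definite. Thus $-ds^2+\mathrm I(B_s\cdot,B_s\cdot)$ is a past anti de Sitter development of $\Sigma$. It is globally hyperbolic because its slices are compact, and so, by maximality, it embeds isometrically in the past of $\Sigma$.

The Gauss equation and the Gauss–Bonnet theorem give $\int_\Sigma\det B=2\pi|\chi|-\mathcal A$. The volume of this development is therefore
$$\int_0^{\pi/2-\varepsilon}\Big(\mathcal A\cos^2s+\mathcal H\sin s\cos s+(2\pi|\chi|-\mathcal A)\sin^2s\Big)ds.$$
The integral over $[0,\pi/2]$ equals $\pi^2|\chi|/2+\mathcal H/2$. Estimating the integral over $[\pi/2-\varepsilon,\pi/2]$ yields (6). $\square$

In the next three lemmas, $h_0$ is fixed and omitted from the notation.

**Lemma 3.4.** *The function $V$ is of class $C^1$, and $dV(h)=\frac18dL_h(h)$.*

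**Proof:** We work near a point $h_1\in\mathcal T$. Choose a compact region $K\subseteq M(h_1)$ which is foliated by smooth spacelike Cauchy surfaces and contains the convex core in its interior. Let $\Sigma_0$ and $\Sigma_1$ be its past and future boundaries. By the Ehresmann–Thurston principle, there is a smooth family $(g_h)$ of anti de Sitter metrics on $K$, parametrised by a small closed ball $\mathcal U$ about $h_1$, such that $g_h$ has the holonomy of $M(h)$. The leaves remain spacelike, so that $(K,g_h)$ identifies with a region of $M(h)$ bounded by Cauchy surfaces.

Convex cores vary continuously, and limits of support planes are support planes. After shrinking $\mathcal U$, we may thus suppose that every $C(h)$ lies in the interior of $K$. We may also suppose that all their support planes lie in the interior of a fixed compact set $\mathcal P$ of tangent planes, each of which is spacelike for all of these metrics. The constants $c$ below depend only on these data.

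Let $U(h)$ be the volume of the past of $\Sigma_0$ in $M(h)$. For a Cauchy surface $\Sigma\subseteq K$, let $K_\Sigma$ be the region between $\Sigma_0$ and $\Sigma$. By (2),
$$U(h)=\frac{\pi^2}{2}|\chi|+\frac14\ell_{\mu_+(h)}(h)-\operatorname{Vol}_h(K_{\partial_+C(h)}),\tag{7}$$
so that $U$ is continuous. Let $k_v$ denote the derivative of $g_h$ in the direction $v$, and define the continuous $1$-form
$$\alpha_h(v):=\frac18d\ell_{\mu_+(h)}(v)+G_{\Sigma_0}(k_v).$$
We claim that, for all $h,h'\in\mathcal U$,
$$U(h')\geq U(h)+\alpha_h(h'-h)-c|h'-h|^2.\tag{8}$$
Weighted simple closed curves are dense in $\mathcal{ML}$. By continuity, it therefore suffices to prove (8), with a uniform constant, when $\mu_+(h)=2a\gamma$ for some simple closed curve $\gamma$. In this case $\partial_+C(h)$ is totally geodesic away from the closed geodesic $\gamma$, along which it is bent by the angle $a$.

We first smooth this surface. The quadric model provides coordinates
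$$(t,y,z)\mapsto\big(\sqrt{1+y^2-z^2}\,\gamma(t),y,z\big)$$
near $\gamma$, in which $\partial_+C(h)$ is given by $z=-\tanh(a/2)|y|$. Choose a smooth concave function $f$ equal to $-\tanh(a/2)|y|$ for $|y|\geq1$. Let $\Sigma^\eta$ be the surface obtained by replacing this profile with $z=\eta f(y/\eta)$. For small $\eta$, its tangent planes lie in $\mathcal P$, and it is a Cauchy surface for every $g_{h'}$.

By symmetry, the $t$-lines and the profiles are lines of curvature of the modified strip. The first principal curvature is $O(\eta)$. The second is bounded below by $-O(\eta)$, and its integral along a profile tends to $a$. Thus, with respect to $g_h$, as $\eta\to0$,
$$B\geq-o(1),\qquad\mathcal A(\Sigma^\eta)\to2\pi|\chi|,\qquad\mathcal H(\Sigma^\eta)\to a\ell_\gamma(h),\qquad\int_{\Sigma^\eta}|B|\to a\ell_\gamma(h),\tag{9}$$
and
$$\int_{\Sigma^\eta}\langle k_v,H\,\mathrm I-\mathrm{II}\rangle\to a\int_\gamma k_v(\dot\gamma,\dot\gamma)=a\,d\ell_\gamma(v).\tag{10}$$
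The last equality holds because $\frac12\int_\gamma k_v(\dot\gamma,\dot\gamma)$ is the first variation of the length $(\ell_\gamma(h_0)+\ell_\gamma(h))/2$ of the closed geodesic. Note that $a\ell_\gamma(h)=\frac12\ell_{\mu_+(h)}(h)$ is bounded over $\mathcal U$.

We now keep $\Sigma^\eta$ fixed and vary the metric. Set $\delta:=|h'-h|$. The second fundamental form for $g_{h'}$ has the form $\rho(\mathrm{II}+T)$. Here $\rho>0$ renormalises the conormal, and $T=O(\delta)$ comes from the difference of the Levi-Civita connections. Both are smooth functions of $h$, $h'$ and the tangent plane alone. By (9) and the compactness of $\mathcal P$, it follows that, with respect to $g_{h'}$,
$$B\geq-c\delta-o(1),\qquad\big|\mathcal A-2\pi|\chi|\big|\leq c\delta+o(1).$$
It likewise follows that, for small $\eta$, the function
$$\Phi_\eta(h'):=\frac12\mathcal H_{h'}(\Sigma^\eta)-\operatorname{Vol}_{h'}(K_{\Sigma^\eta})$$
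has $C^2$ norm at most $c$. Provided $\mathcal U$ is small enough, Lemma 3.3 and Taylor's theorem now give
$$U(h')\geq\frac{\pi^2}{2}|\chi|+\Phi_\eta(h)+d\Phi_\eta(h)(h'-h)-c\delta^2-o(1).$$
By (7) and (9), the sum of the first two terms tends to $U(h)$. By Lemma 3.2 and (10),
$$d\Phi_\eta(h)(v)=\frac14\int_{\Sigma^\eta}\langle k_v,H\,\mathrm I-\mathrm{II}\rangle+G_{\Sigma_0}(k_v)\to\alpha_h(v).$$
This proves (8).

Exchanging $h$ and $h'$ in (8) gives $U(h')-U(h)\leq\alpha_{h'}(h'-h)+c\delta^2$. Since $\alpha$ is continuous, $U$ is of class $C^1$ with $dU=\alpha$.

Reversing time changes the signs of $B$ and $G$. The volume of the future of $\Sigma_1$ is therefore also $C^1$, with derivative $\frac18d\ell_{\mu_-(h)}(v)-G_{\Sigma_1}(k_v)$. We add to these two volumes that of $K$. The boundary terms cancel by Lemma 3.2, and the lemma follows. $\square$

For the second variation, we need to know that nearly tangent geodesics contribute little to the variation of (4).

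**Lemma 3.5.** *Every point of $\mathcal T$ is the centre of a closed ball $\mathcal W$ with the following property. There exists $c>0$ such that, for the angle $\theta$ at any crossing of two closed geodesics, and for all $h,h',m\in\mathcal W$,*
$$|\cos\theta(h)-\cos\theta(h')|\leq c\,|h-h'|\sin^{3/2}\theta(m).\tag{11}$$

**Proof:** The number $r:=\sin^2(\theta/2)$ is a cross-ratio of the endpoints of the two lifted geodesics. By a theorem of Teichmüller (see [1]), a $\kappa$-quasiconformal map moves cross-ratios by at most $\log\kappa$ in the hyperbolic metric of $\mathbb C\setminus\{0,1\}$. On $]0,1[$, the density of this metric is bounded below by a constant multiple of $1/\big(r(1-r)\,|\log(r(1-r))|\big)$.

Set $\Lambda:=\log(2/\sin\theta)$. Since $4r(1-r)=\sin^2\theta$, we obtain, locally uniformly on $\mathcal T$,
$$|d\cos\theta|\leq c\Lambda\sin^2\theta=4c\Lambda e^{-2\Lambda},\qquad\text{and hence}\qquad|d\Lambda|\leq c\Lambda.$$
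If $\mathcal W$ is small enough, independently of the geodesics, the second inequality gives $\Lambda\geq\frac78\Lambda(m)$ throughout $\mathcal W$. The first then gives $|d\cos\theta|\leq c'e^{-3\Lambda(m)/2}$ on $\mathcal W$, and (11) follows upon integrating. $\square$

The following estimate is what allows us to hold the laminations fixed.

**Lemma 3.6.** *For either choice of sign, write $\mu:=\mu_\pm(h)$ and $\mu':=\mu_\pm(h')$, and define*
$$D(h,h'):=\ell_\mu(h')+\ell_{\mu'}(h)-\ell_\mu(h)-\ell_{\mu'}(h').$$
*Then $D(h,h')=o(|h-h'|^2)$ as $|h-h'|\to0$, locally uniformly on $\mathcal T$.*

**Proof:** Reversing the orientation of $S$ exchanges the two signs, so we consider only $\mu_+$. Let $\mathcal W$ be as in Lemma 3.5, and let $\mathcal U$ be the concentric ball of half the radius. We will show that, for all $\varepsilon\in\,]0,1[$ and all $h,h'\in\mathcal U$,
$$0\leq D(h,h')\leq c\,\varepsilon\delta^2+c_\varepsilon\delta^3,\qquad\delta:=|h-h'|,\tag{12}$$
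where $c$ is independent of $\varepsilon$, and both constants are independent of $h$ and $h'$. By density and continuity, we may suppose that $\mu=a\gamma$ and $\mu'=b\gamma'$ are weighted simple closed curves.

Define $P:=d\ell_{\mu'}(e_\mu)=-d\ell_\mu(e_{\mu'})$, and set
$$Q:=dP(e_\mu),\qquad Q':=-dP(e_{\mu'}).$$
By (4), $P=ab\sum_x\cos\theta_x$. The function $Q$ is $a^2b$ times the right-hand side of (5), and $Q'$ is $ab^2$ times the same expression with $\gamma$ and $\gamma'$ exchanged. In particular, both are non-negative. Hence
$$p(s):=P(E^s_\mu h_0)-P(E^s_{\mu'}h_0)$$
is non-decreasing, with $p(0)=0$. Since $\ell_\mu(h)=\ell_\mu(h_0)$ and $\ell_{\mu'}(h')=\ell_{\mu'}(h_0)$, we have $D=\int_0^1p(s)\,ds$. It follows that
$$0\leq D\leq R,\qquad\text{where}\quad R:=p(1)=P(h)-P(h').\tag{13}$$

We estimate $R$ in two ways. First,
$$R=\int_0^1\big(Q(E^s_\mu h_0)+Q'(E^s_{\mu'}h_0)\big)ds.$$
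The laminations $\mu$ and $\mu'$ range over a compact set. There is therefore a uniform $s_0>0$ such that both earthquake paths lie in $\mathcal W$ for $s\in[1-s_0,1]$. Consequently, there exist $m,m'\in\mathcal W$ such that
$$Q(m)+Q'(m')\leq R/s_0.\tag{14}$$
Second, let $n_\varepsilon$ be the number of crossings with $\sin\theta_x(m)\geq\varepsilon$, and set $J:=ab\sum_x\sin\theta_x(m)$. By Lemma 3.5,
$$R\leq c\,\delta\,ab\sum_x\sin^{3/2}\theta_x(m)\leq c\,\delta\big(\varepsilon^{1/2}J+ab\,n_\varepsilon\big).\tag{15}$$

To bound $J$, divide $\gamma'$ into $q:=\lceil\ell_{\gamma'}(m)\rceil$ arcs of length at most $1$. In (5), retain only those pairs of crossings which lie on the same arc. The Cauchy–Schwarz inequality gives
$$Q(m)\geq\frac{a^2b}{2e}\sum_{\text{arcs }\sigma}\Big(\sum_{x\in\sigma}\sin\theta_x(m)\Big)^2\geq\frac{J^2}{2e\,bq}.$$
Now $b\ell_{\gamma'}(m)=\ell_{\mu'}(m)$ is uniformly bounded, and the systole is bounded below on $\mathcal W$. Thus $bq\leq c$ and, by (14),
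$$J\leq cR^{1/2}.\tag{16}$$

To bound $n_\varepsilon$, regard geodesics of the universal cover as pairs of points of $\partial\pi_1(S)$. The pairs of geodesics which cross with sine at least $\varepsilon$, for some metric in $\mathcal W$, form a set which is compact modulo $\pi_1(S)$. Cover it by the translates of finitely many compact boxes $X_i\times X_i'$, chosen so that every geodesic of $X_i$ crosses every geodesic of $X_i'$. These boxes depend only on $\mathcal W$ and $\varepsilon$. Let $u_i$ be the number of lifts of $\gamma$ in $X_i$, and $u_i'$ the number of lifts of $\gamma'$ in $X_i'$. Then $n_\varepsilon\leq\sum_iu_iu_i'$.

On each box, uniformly over $\mathcal W$, the sines of the angles are bounded below and the distances between crossing points are bounded above. Moreover, $\pi_1(S)$ acts properly on crossing pairs, so that each orbit meets the box a bounded number of times. Retaining in (5) only the triples coming from a single box, we obtain
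$$a^2b\,u_i^2u_i'\leq c_\varepsilon Q(m),\qquad ab^2\,u_iu_i'^{\,2}\leq c_\varepsilon Q'(m').$$
By (14), the product of these inequalities gives $(ab\,u_iu_i')^3\leq c_\varepsilon R^2$. Summing over the boxes,
$$ab\,n_\varepsilon\leq c_\varepsilon R^{2/3}.\tag{17}$$

Substituting (16) and (17) into (15) yields
$$R\leq c\,\delta\varepsilon^{1/2}R^{1/2}+c_\varepsilon\delta R^{2/3}.$$
One of the two terms on the right is at least $R/2$. After changing the constants, $R\leq c\,\varepsilon\delta^2+c_\varepsilon\delta^3$. Together with (13), this proves (12). $\square$

Our last ingredient concerns the earthquake norm, which is dual, by means of the Weil–Petersson form, to the norm of Thurston's Lipschitz metric (see also [10]).

**Lemma 3.7, Thurston [19].** *There is a function $N:T\mathcal T\to\mathbb R$, convex and positively homogeneous on each fibre and positive off the zero section, such that $N(e_\mu(h))=\ell_\mu(h)$ for all $\mu$ and $h$. Every tangent vector has the form $e_\mu(h)$. Furthermore,*

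*(1) the identity $N(-v)=N(v)$ does not hold on all of $T\mathcal T$; and*

*(2) the unit spheres of $N$ have corners at the simple closed curves.*

The unit spheres of $N$ are swept out by the fields $e_\mu/\ell_\mu$. By Lemma 3.1, these fields and their derivatives are locally bounded, uniformly in $\mu$. It follows that $N$ is locally Lipschitz on $T\mathcal T$.

**Proof of Theorem 2.1:** Let $h_t$ be a smooth curve in $\mathcal T$, and set
$$v(t):=V(h_0,h_t),\qquad f(s,t):=\frac18L_{h_s}(h_t).$$
By Lemma 3.1, $f$ and its derivatives in the second variable are jointly continuous. By Lemma 3.4, $v'(t)=\partial_2f(t,t)$. Fix $s$, and write $\Delta:=t-s$ and $A:=\partial_2^2f(s,s)$. Taylor's theorem gives
$$\begin{aligned}f(s,t)-f(s,s)&=v'(s)\Delta+\tfrac12A\Delta^2+o(\Delta^2),\\ f(t,s)-f(t,t)&=-v'(t)\Delta+\tfrac12A\Delta^2+o(\Delta^2).\end{aligned}$$
By Lemma 3.6, the sum of the left-hand sides is $o(\Delta^2)$. Hence $v'(t)-v'(s)=A\Delta+o(\Delta)$, that is,
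$$v''(s)=\frac18\frac{d^2}{dt^2}\Big|_{t=s}L_{h_s}(h_t).\tag{18}$$

Applying (18) to straight lines in a chart, we see that the second derivative of $V(h_0,\cdot)$ in every fixed direction exists and is continuous. By polarisation, all its second distributional derivatives are continuous. It is therefore of class $C^2$, and its second derivative at $h$ is that of $L_h/8$.

Convexity along Weil–Petersson geodesics and earthquake paths now follows from (18) and Lemma 3.1. Finally, $\mu_\pm\neq0$ whenever $h\neq h_0$. The Weil–Petersson Hessian is thus positive definite away from the single point $h_0$, which gives strict convexity. $\square$

**Proof of Theorem 2.2:** Let $h_t$ be a smooth curve in $\mathcal T$, and set
$$n(t):=\frac14\big(N(\dot h_t)+N(-\dot h_t)\big).$$
We first show that, locally uniformly in $t$,
$$W(h_{t-\eta},h_{t+\eta})=2|\eta|\,n(t)+O(|\eta|^3).\tag{19}$$

Let $\mu:=\mu_+(h_{t-\eta},h_{t+\eta})$, and let $y(s):=E^s_\mu h_{t-\eta}$ for $s\in[0,1]$. The length $l$ of $\mu$ is constant along this path, and tends to zero with $\eta$. In a chart, $|y'|$ is comparable to $l$, while $y''=O(l^2)$ and $y'''=O(l^3)$. It follows that $l=O(|\eta|)$. Expanding both curves about their midpoints, we obtain
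$$y(1/2)=h_t+O(\eta^2),\qquad y'(1/2)=2\eta\,\dot h_t+O(|\eta|^3).$$
Since $N$ is homogeneous and locally Lipschitz,
$$l=N(y'(1/2))=N(2\eta\,\dot h_t)+O(|\eta|^3).$$
Likewise, the length of $\mu_-(h_{t-\eta},h_{t+\eta})$ is $N(-2\eta\,\dot h_t)+O(|\eta|^3)$.

The same estimate on lengths, combined with Theorem 2.1, shows that the second derivative of $V(h_{t-\eta},\cdot)$ is $O(|\eta|)$ along the segment from $h_{t-\eta}$ to $h_{t+\eta}$. At $h_{t-\eta}$, this function has value $\pi^2|\chi|$ and zero derivative. Thus $V(h_{t-\eta},h_{t+\eta})=\pi^2|\chi|+O(|\eta|^3)$, and (19) follows from (3).

Suppose now that $t\mapsto W(h_s,h_t)$ is convex for every $s$. This function vanishes at $s$ and, by (19), has one-sided derivatives $\pm n(s)$ there. Hence $W(h_s,h_{s+2\eta})\geq2|\eta|\,n(s)$. Using (19) again,
$$n(s+\eta)\geq n(s)-O(\eta^2).$$
This holds for both signs of $\eta$, locally uniformly in $s$. It follows that $n'=0$, so that $n$ is constant.

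If every function $W(h_0,\cdot)$ were convex along Weil–Petersson geodesics, then $N(v)+N(-v)$ would be invariant under the geodesic flow. This function is continuous and invariant under the mapping class group. By Brock, Masur & Minsky [9], the geodesic flow has a dense orbit in the unit tangent bundle of moduli space (see also [8]). Thus $N(v)+N(-v)$ would be a constant multiple of the Weil–Petersson norm. Two convex functions with differentiable sum are themselves differentiable, so this contradicts Item (2) of Lemma 3.7.

If every function $W(h_0,\cdot)$ were convex along earthquake paths, then $N(-e_\mu)/N(e_\mu)$ would define a continuous function on the bundle of unit-length laminations over moduli space, invariant under the earthquake flow. By Mirzakhani [16], this flow is ergodic for a measure of full support. The ratio $N(-v)/N(v)$ would therefore be constant, and replacing $v$ by $-v$ shows that the constant would be $1$. This contradicts Item (1) of Lemma 3.7. $\square$

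## A - Bibliography.

[1] Ahlfors L. V., *Lectures on quasiconformal mappings*, Van Nostrand, (1966)

[2] Barbot T., Bonsante F., Danciger J., Goldman W. M., Guéritaud F., Kassel F., Krasnov K., Schlenker J.-M., Zeghib A., Some open questions on anti-de Sitter geometry, arXiv:1205.6103

[3] Benedetti R., Bonsante F., Canonical Wick rotations in 3-dimensional gravity, *Mem. Amer. Math. Soc.*, **198**, (2009), no. 926

[4] Bestvina M., Bromberg K., Fujiwara K., Souto J., Shearing coordinates and convexity of length functions on Teichmüller space, *Amer. J. Math.*, **135**, (2013), 1449–1476

[5] Bonahon F., A Schläfli-type formula for convex cores of hyperbolic 3-manifolds, *J. Diff. Geom.*, **50**, (1998), 25–58

[6] Bonsante F., Mondello G., Schlenker J.-M., A cyclic extension of the earthquake flow II, *Ann. Sci. Éc. Norm. Supér.*, **48**, (2015), 811–859

[7] Bonsante F., Seppi A., Tamburelli A., On the volume of anti-de Sitter maximal globally hyperbolic three-manifolds, *Geom. Funct. Anal.*, **27**, (2017), 1106–1160

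[8] Burns K., Masur H., Wilkinson A., The Weil–Petersson geodesic flow is ergodic, *Ann. of Math.*, **175**, (2012), 835–908

[9] Brock J., Masur H., Minsky Y., Asymptotics of Weil–Petersson geodesics I: ending laminations, recurrence, and flows, *Geom. Funct. Anal.*, **19**, (2010), 1229–1257

[10] Huang Y., Ohshika K., Pan H., Papadopoulos A., The earthquake metric, arXiv:2404.19515

[11] Kerckhoff S. P., The Nielsen realization problem, *Ann. of Math.*, **117**, (1983), 235–265

[12] Kerckhoff S. P., Earthquakes are analytic, *Comment. Math. Helv.*, **60**, (1985), 17–30

[13] Krasnov K., Schlenker J.-M., A symplectic map between hyperbolic and complex Teichmüller theory, *Duke Math. J.*, **150**, (2009), 331–356

[14] Mazzoli F., The dual Bonahon–Schläfli formula, *Algebr. Geom. Topol.*, **21**, (2021), 279–315

[15] Mess G., Lorentz spacetimes of constant curvature, *Geom. Dedicata*, **126**, (2007), 3–45

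[16] Mirzakhani M., Ergodic theory of the earthquake flow, *Int. Math. Res. Not. IMRN*, (2008), rnm116

[17] Rivin I., Schlenker J.-M., The Schläfli formula in Einstein manifolds with boundary, *Electron. Res. Announc. Amer. Math. Soc.*, **5**, (1999), 18–23

[18] Théret G., Convexity of length functions and Thurston's shear coordinates, arXiv:1408.5771

[19] Thurston W. P., Minimal stretch maps between hyperbolic surfaces, arXiv:math/9801039

[20] Wolf M., The Weil–Petersson Hessian of length on Teichmüller space, *J. Diff. Geom.*, **91**, (2012), 129–169

[21] Wolpert S. A., On the symplectic geometry of deformations of a hyperbolic surface, *Ann. of Math.*, **117**, (1983), 207–234

[22] Wolpert S. A., Geodesic length functions and the Nielsen problem, *J. Diff. Geom.*, **25**, (1987), 275–296
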